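\documentclass[a4paper,UKenglish,numberwithinsect,cleveref]{lipics-v2021}
\nolinenumbers
\numberwithin{equation}{section}

\newcommand{\A}{\mathbf{A}}
\newcommand{\V}{\mathbf{V}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\Nom}{\mathbf{Nom}}
\newcommand{\Ren}{\mathbf{Ren}}
\newcommand{\names}{\mathbb{A}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\aiso}{\mathbf{a}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\op}{\mathsf{op}}
\newcommand{\tl}{\mathbin{\triangleleft}}
\newcommand{\sub}{\mathbin{\diamond}}
\newcommand{\subp}{\mathbin{\diamond_{+}}}
\DeclareMathOperator{\Nat}{\mathsf{Nat}}
\DeclareMathOperator{\Lan}{\mathsf{Lan}}
\DeclareMathOperator{\supp}{\mathsf{supp}}
\DeclareMathOperator*{\colim}{colim}

\title{The Substitution Tensor, Closedness First}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}

\begin{document}
\maketitle

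\begin{abstract}
Lenke, Milius and Urbat give a criterion for an action of a monoidal category
to induce a closed monoidal structure, and they use it to construct a
substitution tensor on nominal sets. We give short, independent proofs of both
results. For the criterion we establish closedness first. Associativity then
holds because left adjoints preserve colimits, and two hypotheses, full
faithfulness and preservation of Kan extensions by the nerve, become
unnecessary. Two more sentences cover the non-closed case. For nominal sets we
write down the associator on elements, using only basic facts on supports. We
also show that the nominal tensor is not closed at the empty set, and we make
the one change that repairs it. The tensors on presheaves and renaming sets
follow from the simplified criterion, coherence included.
\end{abstract}

\section{Introduction}

To substitute into a term is to choose a new term for each of its free
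variables. Given two collections $X$ and $Y$ of terms, the formal results of
substituting $Y$-terms into $X$-terms form a third collection $X\sub Y$, their
\emph{substitution tensor}. For presheaves over finite sets this tensor is a
right-closed monoidal structure, on which Fiore, Plotkin and Turi~\cite{fpt}
based their account of syntax with binders. Its counterpart for the nominal
sets of Gabbay and Pitts~\cite{gp,pitts} was found only recently, by Lenke,
Milius and Urbat~\cite{lmu}.

Their main result is a general criterion. An action
$\tl\colon\V\times\A\to\A$ and an object $E\in\A$ determine a functor
$J=(-)\tl E$, and $\sub$ is the Kan extension of $\tl$ along $J$. The
criterion has two parts:
\begin{enumerate}
\item If $J$ is \emph{well-behaved} (dense, fully faithful, and with a nerve
that preserves the relevant Kan extensions) and $\tl$ commutes with $\sub$,
then $\sub$ is associative and unital~\cite[Thm.~4.8]{lmu}.
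\item If in addition certain presheaves are nerves, then $\sub$ is right
closed~\cite[Thm.~4.10]{lmu}.
\end{enumerate}
Associativity is proved there by an interchange of coends that rests on
well-behavedness. To apply the criterion to nominal sets, one verifies
well-behavedness through an embedding into presheaves and a lemma on
reflective subcategories.

\subparagraph*{Contributions}
We reverse the order of the two parts. The hypothesis of the second makes
$(-)\sub C$ a left adjoint before anything is known about associativity. Hence
$(X\sub B)\sub C$ and $X\sub(B\sub C)$ are colimits of isomorphic diagrams.
Of the three components of well-behavedness only density is used, and there is
no coend calculation. The same proof gives the first part on its own, so
\Cref{thm:main} contains both parts in full generality.

For nominal sets even the criterion can be bypassed. The associator is the
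rebracketing $x[\sigma][\tau]\mapsto x[a\mapsto\sigma(a)[\tau]]$, and it is
bijective because renamings of disjoint sets of names can be glued
(\Cref{thm:nom}). The pentagon is read off from the formula.

Two statements of~\cite{lmu} need a correction. On nominal sets and on
renaming sets the functor $(-)\sub\emptyset$ has no right adjoint, contrary
to~\cite[Thms.~6.13 and~6.23]{lmu}. We prove that this is the only exception.
Redefining $X\sub\emptyset$ to be empty gives right-closed monoidal categories
with exactly the internal homs described there
(\Cref{thm:nom-closed,thm:ren}).

\subparagraph*{Outline}
\Cref{sec:prelim} fixes notation and \Cref{sec:actions} proves the criterion.
\Cref{sec:powers} applies it to actions by tensor powers, which covers
presheaves. \Cref{sec:nominal} treats nominal sets, without using
\Cref{sec:actions,sec:powers}, and then renaming sets. The proofs for tensor
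powers, presheaves and renaming sets are in the appendix.

\subparagraph*{Related Work}
The constructions studied here, including the element notation and the
finitely reducible maps of \Cref{sec:nominal}, are those of~\cite{lmu}.
Well-behaved functors are due to Altenkirch, Chapman and Uustalu~\cite{acu}.
Working with density cocones is standard for monads with arities~\cite{bmw}.

That the existence of internal homs can force associativity is the idea behind
Day's reflection theorem~\cite{day72} and its skew version by Lack and
Street~\cite{ls}. Those theorems start from a (skew) monoidal structure on a
larger category. We borrow the idea but need no such structure.
Szlach\'anyi~\cite{szl} and Proch\'azkov\'a~\cite{pro} obtain skew monoidal
structures from actions for which $J$ has an adjoint, which we do not assume.

\Cref{sec:powers} adapts the classical use of cocontinuity for operads; see
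Kelly~\cite{kelly}, who credits its conceptual form to Carboni, and
Trimble~\cite{trimble}. The nominal associator is the analogue of the one for
Joyal's composition of species~\cite{joyal}.

\section{Categorical Preliminaries}\label{sec:prelim}

We assume familiarity with colimits, adjunctions and monoidal
categories~\cite{maclane}. Let $(\V,\otimes,I)$ be a small monoidal category
acting on a cocomplete category $\A$ by $\tl\colon\V\times\A\to\A$. Fix
$E\in\A$ and put $JV=V\tl E$. We suppress the unit isomorphism
$I\tl B\cong B$ of the action, so that $JI=E$.

\subparagraph*{Nerves.}
For $B,D\in\A$ let $\nu_BD$ be the presheaf $\A((-)\tl B,D)$ on $\V$. The
functor $\nu=\nu_E$ is the \emph{nerve} of $J$, and $J$ is \emph{dense} if
$\nu$ is fully faithful. Equivalently, for each $X$ the morphisms
$x\colon JV\to X$ form a colimit cocone indexed by the comma category
$J{\downarrow}X$.

\subparagraph*{The Tensor.}
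The bifunctor written $\tl_J$ in~\cite{lmu} is the pointwise left Kan
extension
\begin{equation}\label{eq:tensor}
  X\sub B=\colim_{x\colon JV\to X}\;V\tl B,
  \qquad\text{with injections }\kappa_x\colon V\tl B\to X\sub B .
\end{equation}
It acts on morphisms by $(f\sub g)\cdot\kappa_x=\kappa_{f\cdot x}\cdot(V\tl g)$.
A cocone on this diagram with vertex $D$ assigns a morphism $V\tl B\to D$ to
each $x\in\nu X(V)$, naturally in $V$. So the universal property of
\eqref{eq:tensor} is the natural bijection
\begin{equation}\label{eq:up}
  \A(X\sub B,D)\cong\Nat(\nu X,\nu_BD),
  \qquad h\mapsto(x\mapsto h\cdot\kappa_x).
\end{equation}

\section{Closed Structures from Actions}\label{sec:actions}

We consider two conditions.
\begin{description}
\item[(C)] For all $B,D$ there is an object $B\multimap D$ with
  $\nu(B\multimap D)\cong\nu_BD$.
\item[(W)] The functor $J$ is fully faithful, and $\nu$ preserves the colimits
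  \eqref{eq:tensor}.
\end{description}
Density together with (W) is the well-behavedness assumed
in~\cite[Thm.~4.8]{lmu}.\footnote{It makes no difference if preservation is
read as the mere existence of a natural isomorphism
$\nu\cdot\Lan_JF\cong\Lan_J(\nu F)$. As $J$ is fully faithful, a functor
isomorphic to a left Kan extension along $J$ is canonically the extension of
its own restriction, which here is $\nu F$.}
The closedness theorem~\cite[Thm.~4.10]{lmu} assumes density, (W) \emph{and}
(C), with a particular choice of $B\multimap D$. Either condition suffices for
associativity.

\begin{theorem}[Criterion]\label{thm:main}
Let $J$ be dense, and assume (C) or (W). Every natural isomorphism
$\aiso\colon(V\tl B)\sub C\cong V\tl(B\sub C)$ induces natural isomorphisms
\begin{align*}
  \alpha&\colon(X\sub B)\sub C\cong X\sub(B\sub C), &
  \lambda&\colon E\sub B\cong B,\\
  \gamma&\colon JV\sub B\cong V\tl B, &
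  \rho&\colon X\sub E\cong X .
\end{align*}
Under (C) there is moreover an adjunction
$\A(X\sub B,D)\cong\A(X,B\multimap D)$.
\end{theorem}

\begin{proof}
We first show two facts:
\begin{description}
\item[(i)] $\kappa_\id\colon V\tl B\to JV\sub B$ is invertible;
\item[(ii)] $(-)\sub C$ preserves the colimits \eqref{eq:tensor}.
\end{description}
Assume (C). Then \eqref{eq:up} and density give
\[
  \A(X\sub B,D)\cong\Nat(\nu X,\nu(B\multimap D))\cong\A(X,B\multimap D),
\]
naturally in $X$. This is the adjunction, and (ii) follows because left
adjoints preserve colimits. For $X=JV$ the last set is isomorphic to
$\A(V\tl B,D)$ by (C). The resulting bijection is $h\mapsto h\cdot\kappa_\id$,
which proves (i).

Assume (W) instead. Then (i) holds because $\id$ is terminal in
$J{\downarrow}JV$. And (ii) holds because, for every $D$, the functor
$\A((-)\sub C,D)\cong\Nat(\nu(-),\nu_CD)$ turns each colimit preserved by
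$\nu$ into a limit.

Now put $\gamma=\kappa_\id^{-1}$, and let $\lambda$ be its instance $V=I$.
Density says that the morphism $\rho$ with $\rho\cdot\kappa_x=x$ is
invertible. By (ii), the two sides of $\alpha$ are the colimits over
$J{\downarrow}X$ of the two sides of $\aiso$. So there is a unique isomorphism
$\alpha$ with
\begin{equation}\label{eq:alpha}
  \alpha\cdot(\kappa_x\sub C)=\kappa_x\cdot\aiso
  \qquad\text{for all }x\colon JV\to X .
\end{equation}
Naturality of all four families follows from their defining equations and the
naturality of $\kappa$ and $\aiso$.
\end{proof}

This completes the proof of~\cite[Thms.~4.8 and~4.10]{lmu}. As observed
in~\cite[Rem.~4.9]{lmu}, the monoidal axioms require compatibility conditions
on $\aiso$. These are obtained directly from \eqref{eq:alpha}.

\begin{proposition}[Coherence]\label{prop:coh}
In \Cref{thm:main}, $(\A,\sub,E,\alpha,\lambda,\rho)$ is a monoidal category
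if and only if
\begin{align}
  (V\tl\lambda_B)\cdot\aiso_{V,E,B}&=\gamma_{V,B},\label{eq:T}\\
  \aiso_{V,B,C\sub D}\cdot\alpha_{V\tl B,C,D}
  &=(V\tl\alpha_{B,C,D})\cdot\aiso_{V,B\sub C,D}\cdot(\aiso_{V,B,C}\sub D).
  \label{eq:P}
\end{align}
\end{proposition}

\begin{proof}
Precompose the triangle axiom with $\kappa_x\sub B$ and the pentagon axiom
with $(\kappa_x\sub C)\sub D$. Both families are jointly epic by (ii), the
second being isomorphic to $\kappa_x\sub(C\sub D)$ via $\alpha$. By
\eqref{eq:alpha}, naturality and $x\sub B=\kappa_x\cdot\gamma$, the results
are \eqref{eq:T} and \eqref{eq:P} followed by $\kappa_x$. This proves
sufficiency. For necessity take $x=\id$ and use (i).
\end{proof}

\begin{remark}
Condition (C) is also necessary for the closed conclusion: given $\gamma$ and
the adjunction, we have $\nu(B\multimap D)\cong\A(J(-)\sub B,D)\cong\nu_BD$.

It does not imply (W). Let the rationals in $[0,1]$ act on the poset $[0,1]$
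by multiplication, with $E=1$. Then $J$ is dense, $\sub$ is multiplication,
and (C) holds by truncated division. But (W) fails at $X=B=1/\sqrt2$, since
$1/2\le XB$ while $vB<1/2$ for every rational $v\le X$.
\end{remark}

\section{Substitution from Tensor Powers}\label{sec:powers}

In the examples, $V$ is a finite set of variables and $V\tl X$ is a $V$-fold
tensor power of $X$. Under (C), a coherent $\aiso$ then exists automatically.

\begin{definition}[Contexts]\label{def:ctx}
A \emph{category of contexts} $\K$ has as objects either all finite sets or
all nonempty finite sets. Its morphisms are functions and include all
bijections. For all objects $(U_v)_{v\in V}$ and all morphisms
$f\colon W\to V$ and $g_w\colon U'_w\to U_{fw}$ $(w\in W)$, it contains
\[
  \textstyle f\langle g\rangle\colon\sum_{w\in W}U'_w\to\sum_{v\in V}U_v,
  \qquad(w,u)\mapsto(fw,g_wu).
\]
\end{definition}

This is the closure condition of Tronin's verbal
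categories~\cite{tronin,ftmh}. We tacitly replace $\K$ by an equivalent small
category. By Mac Lane's coherence theorem, we may suppress the regrouping
isomorphisms of a symmetric monoidal structure.

\begin{definition}[$\K$-tensor]\label{def:ktensor}
A \emph{$\K$-tensor} on $\A$ is a symmetric monoidal structure $\oplus$,
cocontinuous in each variable, with natural transformations
\[
  \textstyle f^*\colon\bigoplus_{v\in V}X_v\to\bigoplus_{w\in W}X_{fw}
  \qquad(f\colon W\to V\text{ in }\K).
\]
These must be functorial in $f$, equal to the symmetries for bijective $f$,
and satisfy $f\langle g\rangle^*=(\bigoplus_wg_w^*)\cdot f^*$ on
$\bigoplus_v\bigoplus_{u\in U_v}X_{v,u}$.
\end{definition}

Taking constant families shows that $V\tl X=\bigoplus_{v\in V}X$ is an action
of $(\K,\times,1)^\op$.

\begin{proposition}\label{prop:powers}
For the action of a $\K$-tensor, suppose that $J$ is dense and (C) holds. Then
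$(\A,\sub,E)$ is a right-closed monoidal category with internal hom
$\multimap$.
\end{proposition}

A subcategory of finite sets is \emph{contextual}~\cite{lmu} if it contains
all objects and its morphisms are closed under sums and under pullback along
arbitrary functions. We recover~\cite[Thm.~5.13]{lmu}:

\begin{corollary}[Presheaves]\label{cor:psh}
For contextual $\K$, the powers of Day convolution induce a right-closed
monoidal structure on $[\K,\Set]$ with unit $\K(1,-)$ and internal hom
$Y\multimap Z=\Nat((-)\tl Y,Z)$.
\end{corollary}

\section{Substitution in Nominal and Renaming Sets}\label{sec:nominal}

\subsection{The Nominal Tensor}

Fix a countably infinite set $\names$ of names. Permutations of $\names$ are
understood to move only finitely many names. Every bijection between finite
sets of names extends to one. A \emph{nominal set} is a set with a permutation
action in which each element $x$ has a finite \emph{support}: a set of names
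whose pointwise stabiliser fixes $x$. Nominal sets and equivariant maps form
the category $\Nom$, whose colimits are formed as in $\Set$.

We use the following basic facts~\cite[Ch.~2]{pitts}. Each $x$ has a least
finite support $\supp x$. The element $\pi\cdot x$ depends only on the
restriction of $\pi$ to $\supp x$, and $\supp(\pi\cdot x)=\pi[\supp x]$.
Equivariant maps do not enlarge least supports. A finite set of names is its
own least support.

Call a family in a nominal set $Y$ \emph{fresh} if its entries have pairwise
disjoint least supports. Let $Y^{*A}$ be the set of fresh $A$-indexed
families, with the pointwise action.

\begin{definition}[Substitution tensor~\cite{lmu}]\label{def:nom}
The set $X\sub Y$ consists of the classes $x[\sigma]$ of pairs $x\in X$,
$\sigma\in Y^{*\supp x}$, where
\begin{equation}\label{eq:rel}
  x[\sigma]=x'[\sigma']\iff
  \text{for some }\pi,\quad x'=\pi\cdot x
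  \ \text{ and }\ \sigma'\pi=\sigma\text{ on }\supp x .
\end{equation}
If $\sigma$ has a larger domain, $x[\sigma]$ refers to its restriction. We put
$\pi\cdot x[\sigma]=x[\pi\cdot\sigma]$ and
$(f\sub g)(x[\sigma])=f(x)[g\sigma]$.
\end{definition}

This is the colimit \eqref{eq:tensor} for $V\tl Y=Y^{*V}$ and $E=\names$,
where $\V^\op$ consists of finite sets and injections. Indeed, for
$V\subseteq\names$, evaluation at the inclusion identifies equivariant maps
$\names^{*V}\to X$ with elements supported by $V$. So the colimit consists of
triples $(V,x,\sigma)$ modulo $(W,f\cdot x,\sigma)\sim(V,x,\sigma f)$ for
injections $f\colon V\to W$. The assignments $(V,x,\sigma)\mapsto x[\sigma]$
and $x[\sigma]\mapsto(\supp x,x,\sigma)$ respect the two relations and are
mutually inverse.

Least supports are given by the disjoint union
\begin{equation}\label{eq:supp}
  \textstyle\supp x[\sigma]=\bigcup_{a\in\supp x}\supp\sigma(a).
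\end{equation}
The right-hand side supports $x[\sigma]$. It is also an equivariant function
of $x[\sigma]$ by \eqref{eq:rel}, so it is contained in the left-hand side.

\begin{theorem}[{Monoidality, cf.~\cite[Thm.~6.9]{lmu}}]\label{thm:nom}
$(\Nom,\sub,\names)$ is a monoidal category with
\[
  \alpha(x[\sigma][\tau])=x[a\mapsto\sigma(a)[\tau]],\qquad
  \lambda(a[\sigma])=\sigma(a),\qquad
  \rho(x[\sigma])=\sigma\cdot x .
\]
In the last formula, the injection $\sigma\colon\supp x\to\names$ acts through
any permutation extending it.
\end{theorem}

\begin{proof}
The family $a\mapsto\sigma(a)[\tau]$ is fresh by \eqref{eq:supp}. The three
formulas respect \eqref{eq:rel}; for the outer bracket in $\alpha$ this is the
equation $(\pi\cdot\sigma(a))[\tau\pi^{-1}]=\sigma(a)[\tau]$. They are
equivariant and natural by \Cref{def:nom}. The inverses of $\lambda$ and
$\rho$ are $y\mapsto a[a\mapsto y]$ and $x\mapsto x[\id]$.

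\emph{$\alpha$ is surjective.} Given $x[a\mapsto y_a[\tau_a]]$, use
\eqref{eq:rel} to choose the representatives $(y_a,\tau_a)$ so that the family
$\sigma=(y_a)_a$ is fresh. The $\tau_a$ then have disjoint domains, and their
union $\tau$ is fresh by \eqref{eq:supp}. So $x[\sigma][\tau]$ is a preimage.

\emph{$\alpha$ is injective.} Let $x[\sigma][\tau]$ and $x'[\sigma'][\tau']$
have the same image. After changing the representative of $x'[\sigma']$, we
have $x'=x$ and $\sigma(a)[\tau]=\sigma'(a)[\tau']$ for all $a\in\supp x$. Let
$\pi_a$ witness the latter equation as in \eqref{eq:rel}. The restrictions
$\pi_a\colon\supp\sigma(a)\to\supp\sigma'(a)$ are bijections with disjoint
domains and disjoint codomains, so one permutation $\pi$ extends them all. Then
$x[\sigma']=\pi\cdot x[\sigma]$, and $\tau'\pi=\tau$ on $\supp x[\sigma]$ by
\eqref{eq:supp}. Thus $x[\sigma][\tau]=x[\sigma'][\tau']$.

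\emph{Coherence.} Both paths of the triangle send $x[\sigma][\tau]$ to
$x[\tau\sigma]$. Both paths of the pentagon send $x[\sigma][\tau][\omega]$ to
$x[a\mapsto\sigma(a)[b\mapsto\tau(b)[\omega]]]$.
\end{proof}

\subsection{The Nominal Internal Hom}

A map $f\colon Y^{*\names}\to Z$ \emph{depends only on} $A\subseteq\names$ if
$\sigma|_A=\tau|_A$ implies $f(\sigma)=f(\tau)$. It is \emph{finitely
reducible} if this holds for some finite $A$. Following~\cite{lmu}, let
$Y\multimap Z$ be the set of finitely reducible equivariant maps
$Y^{*\names}\to Z$, with the action $(\pi\cdot f)(\sigma)=f(\sigma\pi)$.

If $Y\ne\emptyset$, every fresh family on a finite set of names extends to one
on $\names$: add suitably renamed copies of a fixed element, one at a time.

\begin{lemma}\label{lem:red}
A finite set $A$ supports $f\in Y\multimap Z$ if and only if $f$ depends only
on $A$. In particular, $Y\multimap Z$ is nominal.
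\end{lemma}

\begin{proof}
If $\pi$ fixes $A$ pointwise, then $\sigma\pi$ and $\sigma$ agree on $A$. This
proves ``if''.

Conversely, let $A$ support $f$, and let $f$ depend only on the finite set
$B\supseteq A$. Choose $\pi$ fixing $A$ pointwise with $\pi[B]\cap B=A$. Then
$f=\pi\cdot f$ also depends only on $\pi[B]$. Suppose $\sigma|_A=\tau|_A$.
Choose a family $\omega$ on $\pi[B]\setminus A$ such that
$\sigma|_B\cup\omega$ and $\tau|_B\cup\omega$ are both fresh, and extend these
to $\sigma',\tau'\in Y^{*\names}$. Comparing on $B$, on $\pi[B]$ and on $B$
again gives $f(\sigma)=f(\sigma')=f(\tau')=f(\tau)$.
\end{proof}

\begin{theorem}[Closedness]\label{thm:nom-closed}
\begin{enumerate}
\item If $Y\neq\emptyset$, then $(-)\sub Y$ is left adjoint to
  $Y\multimap(-)$.
\item The functor $(-)\sub\emptyset$ has no right adjoint.
\item Put $X\subp Y=X\sub Y$ for $Y\ne\emptyset$, and
  $X\subp\emptyset=\emptyset$. Then $(\Nom,\subp,\names)$ is a right-closed
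  monoidal category with internal hom $\multimap$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Let $h\colon X\sub Y\to Z$ correspond to $g\colon X\to(Y\multimap Z)$ when
\[
  h(x[\sigma])=g(x)(\sigma)\qquad\text{for all }x\in X,\ \sigma\in Y^{*\names}.
\]
Given $h$, this defines an equivariant map $g(x)$ depending only on $\supp x$.
The map $g$ is equivariant since $(\pi\cdot x)[\sigma]=x[\sigma\pi]$. Given
$g$, the map $g(x)$ is supported by $\supp x$, so it depends only on $\supp x$
by \Cref{lem:red}. As finite fresh families extend to $\names$, the equation
defines $h$ on representatives. It respects \eqref{eq:rel} because $g$ is
equivariant, and it is equivariant because each $g(x)$ is. The displayed
equation shows that this correspondence is bijective and natural.

(2) The functor $(-)\sub\emptyset$ sends the epimorphism $\names\to1$ to
$\emptyset\to1$, which is not an epimorphism. So it is not a left adjoint.

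(3) No nonempty set maps to $\emptyset$, so $\subp$ is a subfunctor of $\sub$.
An iterated $\subp$-product is empty if some factor is empty. Otherwise it is
nonempty and equals the corresponding $\sub$-product. Hence
$\alpha,\lambda,\rho$ restrict to a monoidal structure. By (1), only the
adjunction for $Y=\emptyset$ remains. There both hom-sets are singletons,
since $\emptyset\multimap Z\cong1$.
\end{proof}

\begin{remark}
The change in (3) is forced. For any right-closed monoidal structure $\bullet$
on $\Nom$ with unit $\names$, the object $1\bullet\emptyset$ is a quotient of
$\names\bullet\emptyset\cong\emptyset$, and every $X\bullet\emptyset$ maps to
it.
\end{remark}

\subsection{Renaming Sets}

A \emph{renaming} is any map $\names\to\names$ moving finitely many names.
Using renamings in place of permutations in the definition of $\Nom$ gives the
category $\Ren$ of \emph{renaming sets}~\cite{gh}. Its tensor $\sub$
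in~\cite{lmu} is \eqref{eq:tensor} for $V\tl Y=Y^V$ and $E=\names$, where
$\V^\op$ consists of finite sets and all functions. Define $Y\multimap Z$ as
above, with $Y^\names$ in place of $Y^{*\names}$. Here the repair amounts to
discarding the empty context.

\begin{theorem}\label{thm:ren}
Let $\subp$ be the tensor \eqref{eq:tensor} on $\Ren$ formed with nonempty
finite sets $V$ only. Then $(\Ren,\subp,\names)$ is a right-closed monoidal
category with internal hom $\multimap$. For $Y\ne\emptyset$ we have
$X\subp Y\cong X\sub Y$, whereas $(-)\sub\emptyset$ has no right adjoint.
\end{theorem}

\section{Conclusion and Future Work}

For an action by tensor powers, a closed substitution tensor requires two
checks: $J$ is dense, and the presheaves $\A((-)\tl B,D)$ are nerves.
Well-behavedness is needed only in the absence of the second property. Since
\Cref{thm:main} applies to arbitrary actions, it may also shorten the
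treatment of typed contexts, which is left open in~\cite{lmu}.

\appendix

\section{Details for \Cref{sec:powers}}

We use a standard consequence of density; compare~\cite[Sec.~2]{ehrhard}.

\begin{lemma}\label{lem:ext}
Let $J\colon\V\to\A$ be any dense functor, and let $F,G\colon\A^n\to\A$ be
functors with $F$ cocontinuous in each variable. Every natural transformation
$\theta\colon FJ^n\to GJ^n$ extends uniquely to a natural transformation
$\bar\theta\colon F\to G$. If $\theta$ is invertible and $G$ is also
cocontinuous in each variable, then $\bar\theta$ is invertible.
\end{lemma}

\begin{proof}
Applying density in one variable at a time, we see that the morphisms
$F(x_1,\dots,x_n)$ with $x_i\colon JV_i\to X_i$ form a colimit cocone.
Naturality forces
\[
  \bar\theta\cdot F(x_1,\dots,x_n)=G(x_1,\dots,x_n)\cdot\theta ,
\]
and this equation defines a natural transformation. Taking $x_i=\id$ shows
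that it extends $\theta$. For the last claim, extend $\theta^{-1}$ as well and
use uniqueness.
\end{proof}

\subsection*{Proof of \Cref{prop:powers}}

The adjunction and the isomorphism $\gamma$ in \Cref{thm:main} were
constructed without $\aiso$. So $(-)\sub B$ is cocontinuous, and we may
identify $JU\sub B$ with $U\tl B$. Regrouping identifies
$\bigoplus_v(U_v\tl B)$ with $(\sum_vU_v)\tl B$, and in particular
$\bigoplus_vJU_v$ with $J(\sum_vU_v)$. These identifications are natural in
the $U_v$ by \Cref{def:ktensor}.

Both sides of
\[
  \textstyle d_B\colon(\bigoplus_vX_v)\sub B\to\bigoplus_v(X_v\sub B)
\]
are cocontinuous in each $X_v$, and at $X_v=JU_v$ both become
$(\sum_vU_v)\tl B$. Let $d_B$ be the isomorphism extending the identity
(\Cref{lem:ext}). It is natural in $B$ by uniqueness. We claim three equations.
In each, the domain is cocontinuous in every variable $X_v$ or $X_{v,u}$, so by
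\Cref{lem:ext} we may take these variables in the image of $J$.
\begin{enumerate}
\item \emph{Reindexing:} $d_B\cdot(f^*\sub B)=f^*\cdot d_B$. At $X_v=JU_v$
both sides are $f\langle\id\rangle\tl B$.

\item \emph{Regrouping:} on $(\bigoplus_v\bigoplus_uX_{v,u})\sub B$, the map
$d_B$ for the whole family equals $(\bigoplus_vd_B)\cdot d_B$. At
$X_{v,u}=JT_{v,u}$ all instances of $d_B$ are identities, since
$\bigoplus_uJT_{v,u}=J(\sum_uT_{v,u})$.
\end{enumerate}
Let $\aiso$ be $d$ at constant families. It is natural in $V$ by reindexing,
so \Cref{thm:main} yields $\alpha$. By \eqref{eq:alpha} with $x=\id$, our
identifications give $\alpha_{JU,C,D}=\aiso_{U,C,D}$.
\begin{enumerate}
\setcounter{enumi}{2}
\item \emph{Associativity:}
\[
  \textstyle d_{C\sub D}\cdot\alpha_{\bigoplus_vX_v,C,D}
  =(\bigoplus_v\alpha_{X_v,C,D})\cdot d_D\cdot(d_C\sub D).
\]
At $X_v=JU_v$ the maps $d_C$ and $d_{C\sub D}$ are identities. The equation
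becomes $\aiso_{\sum_vU_v,C,D}=(\bigoplus_v\aiso_{U_v,C,D})\cdot d_D$, which
is regrouping for the constant family $X_{v,u}=C$.
\end{enumerate}
For $X_v=B$, the third equation is \eqref{eq:P}. Equation \eqref{eq:T} is the
definition of $d_B$ at $X_v=E=J1$. Now apply \Cref{prop:coh}.\qed

\subsection*{Proof of \Cref{cor:psh}}

A contextual $\K$ satisfies \Cref{def:ctx}. Every bijection is a pullback of
an identity, and $f\langle g\rangle$ is $\sum_wg_w$ followed by the pullback
of $f$ along $\sum_vU_v\to V$.

Day convolution for $(\K,+)$ is a symmetric monoidal structure $\oplus$ on
$[\K,\Set]$, cocontinuous in each variable, for which the Yoneda embedding
$\y\colon\K^\op\to[\K,\Set]$ is strong symmetric monoidal~\cite{day70,ik}.
Define $f^*$ on representables as
\[
  \textstyle\y(f\langle\id\rangle)\colon
  \y(\sum_vU_v)\to\y(\sum_wU_{fw}),
\]
and extend it by \Cref{lem:ext}, applied to $\y$. On representables, the
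equations of \Cref{def:ktensor} are the images under $\y$ of equations between
functions on finite sums, which hold by the formula for $f\langle g\rangle$.
By uniqueness of extensions they hold everywhere.

For $E=\y1$ we get $J\cong\y$, so $\nu$ is isomorphic to the identity by the
Yoneda lemma. Thus $J$ is dense and (C) holds with $Y\multimap Z=\nu_YZ$. Apply
\Cref{prop:powers}.\qed

\section{Details for \Cref{sec:nominal}}

\subsection*{Proof of \Cref{thm:ren}}

Colimits and finite products of monoid actions are formed on underlying sets,
and they inherit finite supports. So $\Ren$ is cocomplete and $\times$ is
cocontinuous in each variable. With reindexing of tuples it is a $\K$-tensor,
where $\K$ consists of the nonempty finite sets and all functions. We check the
hypotheses of \Cref{prop:powers}, taking contexts $V\subseteq\names$.

\emph{The nerve.} Let $V$ support $x$, and let the renamings $r,s$ agree on
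$V$. Let $t$ send the finitely many names at which $r$ and $s$ differ to one
name at which they agree, and fix all other names. Then $t\cdot x=x$ and
$rt=st$, so $r\cdot x=s\cdot x$. Hence $r|_V\mapsto r\cdot x$ is a well-defined
equivariant map $\names^V\to X$, and it is the only one sending the inclusion
to $x$. This identifies $\nu X(V)$ with the set of elements supported by $V$.
A function $V\to W$ acts on it through any renaming that extends it.

\emph{Density.} The components of a natural transformation $\nu X\to\nu X'$
are compatible with inclusions, so they glue to a unique map $X\to X'$. This
map is equivariant by naturality for the restrictions $r\colon V\to r[V]$.

\emph{Condition (C).} \Cref{lem:red} holds for renaming sets by the same
proof, with the freshness requirements omitted and with $\pi$ ranging over
renamings in the ``if'' part. So $\nu(Y\multimap Z)(V)$ consists of the
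equivariant maps $Y^\names\to Z$ that depend only on $V$. Since
$V\ne\emptyset$, the projection $Y^\names\to Y^V$ is surjective, even for
$Y=\emptyset$. Precomposition with it is therefore a bijection
$\Ren(Y^V,Z)\cong\nu(Y\multimap Z)(V)$, natural in $V$.

This proves the first claim. Now allow $V=\emptyset$. The paragraphs on the
nerve and on density remain valid, and so does the one on (C) provided that
$Y\ne\emptyset$. For such $Y$, \eqref{eq:up} shows that $(-)\sub Y$ is also
left adjoint to $Y\multimap(-)$, so it is isomorphic to $(-)\subp Y$.

Finally, for $Y=\emptyset$ only $V=\emptyset$ contributes to
\eqref{eq:tensor}. Hence $X\sub\emptyset$ is the set of elements of $X$ with
empty support. As for nominal sets, $(-)\sub\emptyset$ sends the epimorphism
$\names\to1$ to $\emptyset\to1$, so it is not a left adjoint.\qed

\end{document}
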